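\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\def\A{{\mathcal A}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\fF{{\mathfrak F}}
\def\fR{{\mathfrak R}}
\def\fS{{\mathfrak S}}
\def\Ob{\mathfrak{Obj}}
\def\Ex{\mathfrak{Ex}}
\def\SF{{\rm SF}}
\def\uSF{\underline{\rm SF}}
\def\oSF{\overline{\rm SF}}
\def\SFa{{\rm SF}_{\rm al}}
\def\SFai{{\rm SF}_{\rm al}^{\rm ind}}
\def\oSFa{\overline{\rm SF}{}_{\rm al}}
\def\oSFai{\overline{\rm SF}{}_{\rm al}^{\rm ind}}
\def\vi{{\rm vi}}
\def\ind{{\rm ind}}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
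\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\Spec{\operatorname{Spec}}
\def\coh{\operatorname{coh}}
\def\La{\Lambda}
\def\Up{\Upsilon}
\def\Om{\Omega}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\be{\beta}
\def\ka{\kappa}
\def\la{\lambda}
\def\ze{\zeta}
\begin{document}
\title{Ringel--Hall algebras of stack functions\\ via torsion inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce associated to an abelian category $\A$ a Ringel--Hall algebra of
{\it stack functions}. He proved that its {\it virtual indecomposables}
form a Lie algebra. He also constructed morphisms to explicit algebras
when $\A$ is hereditary, and to an explicit Lie algebra when
$\A=\coh(P)$ for a Calabi--Yau 3-fold~$P$.

We give short proofs of these results, using Joyce's own definitions, in
any characteristic. The tool is the stack $I_N\fR$ of points of a stack
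$\fR$ together with an automorphism of order dividing $N$. As $I_N$
preserves fibre products, it defines a multiplicative coproduct. It also
acts on stack functions of virtual rank $k$ as multiplication by $N^k$.
We deduce that the virtual indecomposables are the primitive elements,
and that Joyce's morphisms are the coproduct followed by integration.
\end{abstract}

\section{Introduction}
\label{s1}

Let $\A$ be an abelian category with a moduli stack of objects $\Ob$,
such as the coherent sheaves on a projective scheme or the
representations of a quiver. A {\it stack function} is a formal
combination of stacks mapping to $\Ob$. In \cite{Joyc3}, Joyce makes
stack functions into a Ringel--Hall algebra. They are graded by {\it
virtual rank}, and the elements of virtual rank one in a subalgebra
$\SFa(\Ob)$ are called {\it virtual indecomposables}. The main results of
\cite{Joyc3}, which underlie the wall-crossing formulae of \cite{JoSo},
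are these.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(A)] Virtual indecomposables form a Lie algebra
\cite[Th.~5.17]{Joyc3}.
\item[(B)] If $\dim\Hom-\dim\Ext^1$ is biadditive, there are algebra
morphisms $\Phi^\La$, $\Psi^\La$, $\Psi^{\La^\circ}$, $\Psi^\Om$ from
stack algebras to explicit algebras \cite[Th.s 6.4, 6.7, 6.11]{Joyc3}.
\item[(C)] If only its antisymmetrization is biadditive, as on a
Calabi--Yau 3-fold, then $\Psi^\Om$ is still a Lie algebra morphism on
virtual indecomposables \cite[Th.~6.12]{Joyc3}.
\end{itemize}
We reprove (A) as Theorem \ref{thmA}, (B) as Theorems \ref{thmPhi} and
\ref{thmB}, and (C) as Theorem~\ref{thmC}.

Virtual rank is defined by a sum over subgroups of a maximal torus, and
the difficulty is to see how this sum behaves under multiplication.
Earlier work takes four approaches to such questions.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item {\bf Direct calculation.} Joyce \cite[Th.s 5.16, 5.18]{Joyc3}
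constructs special presentations of stacks of extensions and evaluates
the sums in them.
\item {\bf Idempotents.} Behrend and Ronagh \cite{BeRo}, the work closest
to ours, build a Hall algebra of {\it algebroids}. They grade it by
diagonalizing operators $E_k$, which decompose the identity into $k$
idempotents, and show that the product respects the resulting filtration.
This gives versions of (A) and of hereditary integration. They do not
prove in general that their virtual indecomposables are Joyce's.
\item {\bf Graded points.} Bu, Ib\'a\~nez N\'u\~nez and Kinjo \cite{BIK}
use stacks of graded points to simplify Joyce's related no-pole theorem
and extend it to general stacks.
\item {\bf Regular elements.} Bridgeland \cite{Brid} avoids virtual rank,
and obtains a Poisson analogue of (C) on a different algebra.
\end{itemize}

We use the {\it $N$-torsion inertia stack} $I_N\fR$, a relative of the
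cyclotomic inertia stack of \cite{AGV}. After background in \S\ref{s2},
we show in \S\ref{s3} that a single M\"obius inversion relates $I_N$ to
Joyce's sums. Since $I_N$ preserves fibre products and
$I_N\Ob\cong\Ob^N$, it also gives an algebra morphism
$\De_N:\SF(\Ob)\to\SF(\Ob^N)$. The virtual indecomposables are the
primitive elements for $\De_N$, which proves (A). In \S\ref{s4} we
identify $\Psi^\La$ with $\De_N$ followed by integration, which proves
(B), and deduce (C). We never compute a virtual rank projection of a
product, and we need neither algebroids nor special presentations.

Several ideas here have precedents. Using inertia as an operator on the
Hall algebra is Bridgeland's idea, developed in \cite{BeRo}. Our $D_k$ in
\S\ref{s32} are lifts of the $E_k$ to $\Ob^k$, and Corollary
\ref{corrank} is the counterpart of the formula
$\sum_kt^k\pi_k=\sum_k\binom tkE_k$ of \cite{BeRo}. Grading a Hopf
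algebra by convolution powers of the identity is classical \cite{Patr}.
Joyce, following Ringel, has a coproduct on constructible functions
\cite[\S4.7]{Joyc3}, but reports in \cite[\S5.4]{Joyc3} that his proof of
multiplicativity does not carry over to stack functions. Behrend and
Ronagh also ask for a coproduct. Ours takes values in $\SF(\Ob^N)$ rather
than $\SF(\Ob)^{\otimes N}$, so it does not give a Hopf algebra, but it
is enough for (A)--(C).

From \cite{Joyc3} we take only the setting and definitions. Two
properties of families which are used tacitly there are made explicit in
Assumption \ref{assA}. We do not treat Joyce's multilinear operations for
general posets, which (A)--(C) do not involve.

\section{Background material}
\label{s2}

We recall stack functions and virtual rank from \cite{Joyc1}, and stack
algebras from \cite{Joyc3}. Fix an algebraically closed field $\K$. All
stacks are Artin stacks, locally of finite type over $\K$, with affine
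stabilizers.

\subsection{Stack functions and motivic invariants}
\label{s21}

For a stack $\fF$, the $\Q$-vector space $\uSF(\fF)$ is generated by
classes $[\fR\to\fF]$ with $\fR$ of finite type, subject to
$[\fR]=[\fS]+[\fR\setminus\fS]$ for $\fS\subseteq\fR$ closed. Using only
representable morphisms gives $\SF(\fF)$. These classes do not see
nilpotents, so we ignore nilpotents too. There are pushforwards, pullbacks
along finite type morphisms, external products $\otimes$, and restrictions
$f|_C$ to locally constructible sets $C\subseteq\fF(\K)$. By Kresch
\cite[Prop.~3.5.9]{Kres}, each $\fR$ is stratified by quotients
$[Z/\GL(n,\K)]$ of quasiprojective varieties.

\begin{ass}
\label{assU}
Let $\Up$ be an additive and multiplicative invariant of quasiprojective
varieties, valued in a commutative $\Q$-algebra $\La$. Put
$\ell=\Up({\mathbb A}^1)$, and suppose $\ell$ and all $\ell^k-1$ for
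$k\geq1$ are invertible. Let $\La^\circ\subset\La$ be a $\Q$-subalgebra
containing the values of $\Up$ and the inverses of $\ell$ and of all
$1+\ell+\cdots+\ell^k$. Let $\pi:\La^\circ\to\Om$ be a surjective
$\Q$-algebra morphism with $\pi(\ell)=1$, and put $\Theta=\pi\circ\Up$.
\end{ass}

By \cite[Th.~4.9]{Joyc1}, $\Up$ extends to an additive and multiplicative
invariant of finite type stacks, with $\Up([Z/G])=\Up(Z)/\Up(G)$ for
special groups $G$, such as products of general linear groups and vector
groups. Passing to a principal $\GL(n,\K)$-bundle multiplies $\Up$ by
$\Up(\GL(n,\K))$, since the bundle is Zariski locally trivial over $Z$.
Define $\int:\uSF(\fF)\to\La$ by $\int[\fR\to\fF]=\Up(\fR)$.

\subsection{Virtual rank}
\label{s22}

The next definition is from \cite[\S5.2]{Joyc1}, where the M\"obius
functions are written out as alternating sums.

\begin{dfn}
\label{dfnPi}
A {\it weight function} on $\fF$ assigns a number $\nu(H,x,\phi)\in\Q$ to
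each closed subgroup $H$ of a torus, point $x\in\fF(\K)$ and morphism
$\phi:H\to\Aut(x)$. It must be invariant under isomorphisms and locally
constructible in $(x,\phi)$.

Let $\rho:[Z/G]\to\fF$ be a morphism, where $G=\GL(n,\K)$ has diagonal
torus $T$ and Weyl group $W$. Let $\cP$ consist of $T$ and all
intersections of $T$-stabilizers of points of $Z$. Let $\cQ$ consist of
the subtori of $T$ defined by equalities between coordinates. Both sets
are finite and closed under intersection. Write $m(\,,\,)$ for the
M\"obius function of either poset, and $W_Q\subseteq W$ for the pointwise
stabilizer of $Q$. For $P\in\cP$, $Q\in\cQ$ and $H\subseteq P\cap Q$, put
\begin{equation}
M(P,Q,H)=\frac{|W_Q|}{|W|}
\sum_{\substack{P'\subseteq P\text{ in }\cP,\ Q'\subseteq Q\text{ in }\cQ:\\
P'\cap Q'=H}}m(P',P)\,m(Q',Q).
\label{eqM}
\end{equation}
When this is nonzero, the centralizer $C_G(Q)$ preserves the fixed locus
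$Z^P$. Let $Z^P_{H,c}$ be the set of $z\in Z^P$ with
$\nu(H,\rho(z),\rho_*|_H)=c$, and define
\begin{equation}
\hat\Pi^\nu\bigl[[Z/G]\to\fF\bigr]=\sum_{P,Q,H}M(P,Q,H)\sum_{c\in\Q}
c\,\bigl[[Z^P_{H,c}/C_G(Q)]\to\fF\bigr].
\label{eqPi}
\end{equation}
\end{dfn}

Joyce shows in \cite[\S5.2]{Joyc1} that this gives well-defined operators
on $\uSF(\fF)$ and $\SF(\fF)$, linear in $\nu$, with
\begin{equation}
\hat\Pi^1={\rm id}\qquad\text{and}\qquad
\hat\Pi^\nu\hat\Pi^{\nu'}=\hat\Pi^{\nu\nu'}.
\label{eqmult}
\end{equation}
The {\it virtual rank projection} $\Pi^\vi_k$ is $\hat\Pi^\nu$ for $\nu$
the characteristic function of the condition $\dim H=k$.

He also defines a quotient $\uSF(\fF,\Up,\La)$ of $\uSF(\fF)\otimes\La$,
through which $\int$ factors. Similarly there are quotients
$\oSF(\fF,\Up,\La)$, $\oSF(\fF,\Up,\La^\circ)$ and $\oSF(\fF,\Theta,\Om)$
of $\SF(\fF)\otimes\La$, $\SF(\fF)\otimes\La^\circ$ and
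$\SF(\fF)\otimes\Om$, and we write $\oSF(\fF,*,*)$ for any of these
three. We will not need the relations defining them. We use only that
pushforwards, pullbacks and $\otimes$ descend to all four, that
$\hat\Pi^\nu$ descends to the last three, and that the $\La^\circ$
version maps compatibly to the others \cite[\S\S4--6]{Joyc1}.

\subsection{Moduli stacks and stack algebras}
\label{s23}

We work in the setting of \cite[\S3.2]{Joyc3}, which comes from
\cite[\S\S7--8]{Joyc2}.

\begin{ass}
\label{assA}
Let $\A$ be a $\K$-linear abelian category with finite-dimensional $\Hom$
and $\Ext^1$. Let $K(\A)$ be a quotient of $K_0(\A)$ in which no nonzero
object has class zero, and $C(\A)$ the set of classes of nonzero objects.
For each $\K$-scheme $U$ we are given an exact category of {\it families}
over $U$, equal to $\A$ for $U=\Spec\K$, with exact pullback functors.
Classes in $K(\A)$ are locally constant in families. Objects and short
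exact sequences $0\to X\to E\to Y\to0$ have moduli stacks $\Ob$ and
$\Ex$, and the stabilizer of $X$ in $\Ob$ is $\End(X)^\times$. The
morphism $\sigma:\Ex\to\Ob$ given by $E$ is representable, and
$q:\Ex\to\Ob\times\Ob$ given by $(X,Y)$ is of finite type. Families have
the usual properties:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] The category of families over $U$ is ${\mathcal O}(U)$-linear,
compatibly with pullback. Idempotents split, and direct summands of exact
sequences are exact.
\item[(ii)] Given families $X,Y$ over a variety $U$, there are vector
bundles $E^0,E^1$ on a dense open $U'\subseteq U$ with linear isomorphisms
$\Ext^i(Y_V,X_V)\cong\Ga(V,E^i_V)$ for $i=0,1$, natural in affine schemes
$V$ of finite type over $U'$.
\end{itemize}
\end{ass}

\begin{rem}
Properties (i) and (ii) are not listed in \cite{Joyc3}, and we do not
claim that they follow formally from the axioms of \cite{Joyc2}. They
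spell out what Joyce's proofs take as given about families: endomorphisms
form schemes of algebras in \cite[Prop.~5.7]{Joyc3}, and $\Hom$ and
$\Ext^1$ form vector bundles on strata, classifying extensions in
families, in \cite[Prop.~5.14]{Joyc3}.

They hold in his examples, where (i) is clear. For (ii) with
$\A=\coh(P)$, take $U$ affine. Resolve $Y$ by finite sums $L_j$ of line
bundles ${\mathcal O}(-n)$, with each $n$ so large that $X(n)$ has no
higher cohomology on the fibres. As $X,Y$ are flat over $U$,
$\Hom(L_\bullet,X)$ is a complex of vector bundles on $U$ which computes
$\Ext^*(Y_V,X_V)$ for every affine $V\to U$. Let $U'$ be the set where
its first two differentials have locally constant rank. For quivers, use
instead the three-term complex given by vertices, arrows and relations.
\end{rem}

\begin{dfn}
The product $f*g=\sigma_*q^*(f\otimes g)$ makes $\uSF(\Ob)$, $\SF(\Ob)$
and the quotients in \S\ref{s22} into algebras. The identity is the class
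of the point $0$.

A representable morphism $\fR\to\Ob$ {\it has algebra stabilizers} if,
for each $r\in\fR(\K)$ over $X\in\A$, the image of $\Aut(r)$ in $\Aut(X)$
is $A_r^\times$ for some subalgebra $A_r\subseteq\End(X)$. Such morphisms
span subspaces $\SFa(\Ob)$ and $\oSFa(\Ob,*,*)$. The elements $f$ of
these with $\Pi^\vi_1f=f$ form the spaces of {\it virtual
indecomposables} $\SFai(\Ob)$ and $\oSFai(\Ob,*,*)$.
\end{dfn}

The space $\SFa(\Ob)$ is closed under $*$. Indeed, take a point of a
product, given by $r$ over $X$, $s$ over $Y$ and an extension $E$. Its
stabilizer is the unit group of the algebra of endomorphisms of $E$ which
preserve $X$ and induce elements of $A_r$ and~$A_s$.

\section{Torsion inertia and virtual indecomposables}
\label{s3}

In this section we prove (A), without using Assumption \ref{assA}(ii).
From now on $N$ is a positive integer invertible in $\K$. We write $H[N]$
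for the $N$-torsion of an abelian group $H$, and $\mu_N=\K^\times[N]$.

\subsection{Torsion inertia computes virtual rank}
\label{s31}

\begin{dfn}
For a stack $\fF$, let $I_N\fF$ be the stack of pairs $(x,g)$ with $x$ an
object of $\fF$, $g\in\Aut(x)$ and $g^N=1$. The projection
$p:I_N\fF\to\fF$ is representable and of finite type. As $I_N\fF$ is the
stack of morphisms from $[\Spec\K/(\Z/N)]$ to $\fF$, we have
\begin{equation}
I_N(\fR\times_\fF\fS)\cong I_N\fR\times_{I_N\fF}I_N\fS.
\label{eqfib}
\end{equation}
Also $I_N\fS=p^{-1}(\fS)$ for any substack $\fS$. So there are linear
maps
\[
\De_N:\uSF(\fF)\to\uSF(I_N\fF),\quad
[\fR\to\fF]\mapsto[I_N\fR\to I_N\fF],
\]
and $\psi^N=p_*\De_N:\uSF(\fF)\to\uSF(\fF)$. Both preserve
representability, and $\psi^N$ commutes with $\otimes$ and with
restrictions.
\end{dfn}

\begin{prop}
\label{propkey}
Let $C\subseteq I_N\fF(\K)$ be locally constructible. Then
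\[
p_*\bigl((\De_Nf)|_C\bigr)=\hat\Pi^\nu f,\quad\text{where}\quad
\nu(H,x,\phi)=\#\{t\in H[N]:(x,\phi(t))\in C\}.
\]
\end{prop}

\begin{proof}
We may take $f=\bigl[[Z/G]\to\fF\bigr]$ as in Definition \ref{dfnPi}. For
$t\in T[N]$, let $Z_t$ be the set of $z\in Z^t$ with
$(\rho(z),\rho_*t)\in C$. Since $N$ is invertible, the scheme
$\{g\in G:g^N=1\}$ is the disjoint union of the conjugacy classes
$G/C_G(t)$ for $t\in T[N]/W$. Hence $I_N[Z/G]=\coprod[Z^t/C_G(t)]$, and
\begin{equation}
p_*\bigl((\De_Nf)|_C\bigr)=\sum_{t\in T[N]}\frac1{|Wt|}
\bigl[[Z_t/C_G(t)]\to\fF\bigr].
\label{eqsum}
\end{equation}

Let $P(t)\in\cP$ and $Q(t)\in\cQ$ be the smallest members containing $t$.
Then $Z^t=Z^{P(t)}$, $C_G(t)=C_G(Q(t))$ and $|Wt|=|W|/|W_{Q(t)}|$. By
\eqref{eqM} and the defining property of $m$,
\[
\sum_{H\ni t}M(P,Q,H)=\frac{|W_Q|}{|W|}
\sum_{P(t)\subseteq P'\subseteq P}m(P',P)
\sum_{Q(t)\subseteq Q'\subseteq Q}m(Q',Q)
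\]
is $1/|Wt|$ if $(P,Q)=(P(t),Q(t))$, and $0$ otherwise. For our $\nu$, the
sum over $c$ in \eqref{eqPi} equals
$\sum_{t\in H[N]}\bigl[[(Z^P\cap Z_t)/C_G(Q)]\to\fF\bigr]$. Summing over
$H$ first therefore turns \eqref{eqPi} into \eqref{eqsum}.
\end{proof}

\begin{cor}
\label{corrank}
For each stack function $f$ we have $\psi^Nf=\sum_kN^k\,\Pi^\vi_kf$ for
all large primes $N$. Hence $\Pi^\vi_kf=f$ if and only if $\psi^Nf=N^kf$
for all large primes $N$. The operators $\Pi^\vi_k$ commute with
restrictions and preserve $\SFa(\Ob)$.
\end{cor}

\begin{proof}
Take $C=I_N\fF(\K)$, so that $\nu=|H[N]|$. Finitely many $H$ occur in
\eqref{eqPi} for $f$, and each has $|H[N]|=N^{\dim H}$ for large primes
$N$. This gives the formula, and comparing coefficients of $N^k$ gives
the criterion. By interpolation, $\Pi^\vi_kf$ is a linear combination of
the $\psi^Nf$. Finally, $\psi^N$ preserves $\SFa(\Ob)$, because the
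stabilizer of $(r,g)$ is the unit group of the centralizer of $g$
in~$A_r$.
\end{proof}

For example, let $f$ and $f'$ be the classes of $[\Spec\K/\GL(2,\K)]$ and
$[\Spec\K/T]$. Then $\psi^Nf=Nf+\binom N2f'$, so
$\Pi^\vi_1f=f-\frac12f'$ and $\Pi^\vi_2f=\frac12f'$.

\subsection{A multiplicative coproduct}
\label{s32}

An automorphism $g$ of a family $X$ with $g^N=1$ gives orthogonal
idempotents $\frac1N\sum_j\ze^{-j}g^j$ for $\ze\in\mu_N$, and thus a
splitting $X=\bigoplus_\ze X_\ze$ into eigenspaces. The same holds for
exact sequences. So Assumption \ref{assA}(i) gives isomorphisms
\[
I_N\Ob\cong\Ob^N\qquad\text{and}\qquad I_N\Ex\cong\Ex^N,
\]
with factors indexed by $\mu_N$. They are compatible with $\sigma$ and
$q$, and identify $p$ with direct sum. These are the moduli stacks of the
category $\A^N$, which again satisfies Assumption \ref{assA}. In
particular $\SF(\Ob^N)$ is an algebra under~$*$.

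\begin{thm}
\label{thmcoprod}
The map $\De_N:\SF(\Ob)\to\SF(\Ob^N)$ is an algebra morphism.
\end{thm}

\begin{proof}
It preserves the identity. The product $[\fR]*[\fS]$ is the class of
$(\fR\times\fS)\times_{\Ob^2}\Ex$. By \eqref{eqfib}, applying $I_N$ gives
$(I_N\fR\times I_N\fS)\times_{(\Ob^N)^2}\Ex^N$, whose class is
$\De_N[\fR]*\De_N[\fS]$.
\end{proof}

Let $\Ob'\subset\Ob$ be the open and closed substack of nonzero objects.
Its complement is a point with trivial stabilizer. For $S\subseteq\mu_N$,
let $\De_N^Sf$ be the restriction of $\De_Nf$ to the locus where the set
of eigenvalues is exactly $S$. An enumeration $S=\{\ze_1,\ldots,\ze_k\}$
identifies this locus with $(\Ob')^k$. The next lemma says that, with
algebra stabilizers, the eigenvalues are merely labels.

\begin{lem}
\label{lemD}
For $f\in\SFa(\Ob)$, the element $D_kf=\De_N^Sf$ of $\SF((\Ob')^k)$
depends only on $f$ and $k=|S|$, and not on $N$, $S$ or the enumeration.
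It vanishes for large~$k$.
\end{lem}

\begin{proof}
Let $f=[\fR\to\Ob]$ have algebra stabilizers. Consider the morphism from
the part of $I_N\fR$ with eigenvalue set $S$ to
$\fR\times_{\Ob}(\Ob')^k$. It is a finite type monomorphism, as
$\fR\to\Ob$ is representable. The class of such a monomorphism depends
only on its image on $\K$-points. Indeed, over a dense open part of the
reduced target it is flat, hence an open immersion, and we can use
noetherian induction.

A point of the target is a point $r$ over some $X$, together with nonzero
orthogonal idempotents $e_1,\ldots,e_k\in\End(X)$ with sum $1$. It lies in
the image if and only if $\sum_i\ze_ie_i\in A_r^\times$. By Lagrange
interpolation this holds if and only if every $e_i$ lies in $A_r$. This
condition does not involve $N$ or the $\ze_i$. It forces
$k\leq\dim A_r$, which is bounded on~$\fR$.
\end{proof}

Taking $N=1$ shows that $D_0f$ and $D_1f$ are the restrictions of $f$ to
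the zero object and to~$\Ob'$.

\subsection{The Lie algebras $\SFai(\Ob)$ and $\oSFai(\Ob,*,*)$}
\label{s33}

Let $j^\ze:\Ob\to\Ob^N$ place an object in position $\ze$, with $0$
elsewhere. Call $f$ {\it primitive} if $\De_Nf=\sum_\ze j^\ze_*f$ for
all~$N$.

\begin{prop}
\label{propprim}
An element $f\in\SFa(\Ob)$ lies in $\SFai(\Ob)$ if and only if it is
primitive.
\end{prop}

\begin{proof}
If $f$ is primitive then $\psi^Nf=Nf$, so $f\in\SFai(\Ob)$ by Corollary
\ref{corrank}.

Conversely, let $f\in\SFai(\Ob)$. It is enough to show that $D_kf=0$ for
$k\ne1$. Fix $S\subseteq\mu_N$ with $|S|=k$, and a large prime $N'$ not
dividing $N$, so that $\psi^{N'}f=N'f$. A pair of commuting automorphisms
of orders dividing $N$ and $N'$ is the same as one automorphism of order
dividing $NN'$. Thus $I_NI_{N'}\fR\cong I_{NN'}\fR$, and
\begin{equation}
N'D_kf=\De_N^S\psi^{N'}f=\sum_{S'}\oplus_*\,\De_{NN'}^{S'}f.
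\label{eqtop}
\end{equation}
Here $S'$ runs over the subsets of $\mu_{NN'}=\mu_N\times\mu_{N'}$
projecting onto $S$, and $\oplus$ adds up the eigenspaces lying over each
element of~$S$.

For $k=0$ this reads $N'D_0f=D_0f$, so $D_0f=0$. If $f\ne0$, take $k$
maximal with $D_kf\ne0$. By Lemma \ref{lemD}, only the $(N')^k$ sets $S'$
of size $k$ contribute to \eqref{eqtop}, and each contributes $D_kf$. So
$N'=(N')^k$, and $k=1$.
\end{proof}

When $\K$ has characteristic zero, let $\pi^{\rm stk}$ send $[\fR\to\Ob]$
to the constructible function whose value at $X$ is the Euler
characteristic of the fibre $\fR_X$. It commutes with pushforwards,
pullbacks and $\otimes$ by \cite[\S3]{Joyc1}, so it is a morphism to the
Ringel--Hall algebra of constructible functions. Joyce extends it
linearly to the $\La^\circ$ and $\Om$ versions when $\Up$ or $\Theta$
specializes to the Euler characteristic.

\begin{thm}
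\label{thmA}
The spaces $\SFai(\Ob)$ and $\oSFai(\Ob,*,*)$ are Lie algebras under
$[f,g]=f*g-g*f$. In characteristic zero, $\pi^{\rm stk}$ maps them to
functions supported on indecomposable objects, whenever it is defined.
\end{thm}

\begin{proof}
Each $j^\ze_*$ is an algebra morphism. For $\ze\ne\eta$, the elements
$j^\ze_*f$ and $j^\eta_*g$ commute, since in each position one of the two
objects being extended is zero. So for primitive $f,g$, Theorem
\ref{thmcoprod} gives
\[
\De_N[f,g]=\sum_{\ze,\eta}[j^\ze_*f,j^\eta_*g]=\sum_\ze j^\ze_*[f,g].
\]
By Proposition \ref{propprim}, $\SFai(\Ob)$ is a Lie algebra. As
$\Pi^\vi_1$ is a projection preserving $\SFa(\Ob)$, the image of
$\SFai(\Ob)$ spans $\oSFai(\Ob,*,*)$, which is therefore a Lie algebra
too.

For the last part, let $X=X_1\oplus X_2$ with $X_1,X_2\ne0$. Scaling
$X_1$ gives a $\K^\times$-action on $\fR_X$, whose fixed locus is the
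fibre of $D_2[\fR]$ over $(X_1,X_2)$. Passing to the fixed locus
preserves Euler characteristics. So $D_2f=0$ gives
$\pi^{\rm stk}(f)(X)=0$, and $D_0f=0$ gives $\pi^{\rm stk}(f)(0)=0$.
\end{proof}

\section{Integration morphisms}
\label{s4}

We now prove (B) and (C), under Assumptions \ref{assU} and \ref{assA}.
The facts about $\int$ in \S\ref{s41} are due to Joyce, and we include
proofs for completeness. Sections \ref{s42} and \ref{s43} express
$\Psi^\La$ through $\De_N$, and \S\ref{s44} treats Calabi--Yau 3-folds.

\subsection{Integrals of products, and poles at $\ell=1$}
\label{s41}

Put $d(Y,X)=\dim\Hom(Y,X)-\dim\Ext^1(Y,X)$. This is a locally
constructible function by Assumption \ref{assA}(ii).

\begin{lem}
\label{lemint}
Let $f,g\in\uSF(\Ob)$, and let $h_j$ be the restriction of $f\otimes g$
to the pairs $(X,Y)$ with $d(Y,X)=j$. Then
$\int f*g=\sum_j\ell^{-j}\int h_j$.
\end{lem}

\begin{proof}
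Given $\fR\to\Ob^2$ on which $d(Y,X)=j$, we must show that
$\fR'=\fR\times_{\Ob^2}\Ex$ has $\Up(\fR')=\ell^{-j}\Up(\fR)$. By
stratifying and passing to a principal $\GL(n,\K)$-bundle, we may suppose
$\fR$ is a variety $U$. By noetherian induction, we may suppose that $U$
is affine and that the bundles $E^i$ of Assumption \ref{assA}(ii) are
defined and trivial on $U$, of ranks $n_i$.

The total space of $E^1$ then carries a tautological extension. Any
extension over an affine $V\to U$ is isomorphic to its pullback along a
unique section of $E^1_V$, and has automorphism group $\Ga(V,E^0_V)$. So
$\fR'\cong U\times{\mathbb A}^{n_1}\times[\Spec\K/{\mathbb G}_a^{n_0}]$,
and $n_0-n_1=j$.
\end{proof}

\begin{dfn}
Let $\chi:K(\A)\times K(\A)\to\Z$ be biadditive. The algebra
$A(\A,\La,\chi)$ has $\La$-basis $a^\al$ for $\al\in C(\A)\cup\{0\}$, and
product $a^\al\star a^\be=\ell^{-\chi(\be,\al)}a^{\al+\be}$. Define
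$\Phi^\La:\uSF(\Ob,\Up,\La)\to A(\A,\La,\chi)$ by
$\Phi^\La(f)=\sum_\al(\int f_\al)\,a^\al$, where $f_\al$ is the
restriction of $f$ to objects of class $\al$. The hypothesis in (B) is
\begin{equation}
d(X,Y)=\chi([X],[Y])\qquad\text{for all }X,Y\in\A.
\label{eqher}
\end{equation}
\end{dfn}

\begin{thm}
\label{thmPhi}
If \eqref{eqher} holds then $\Phi^\La$ is a $\La$-algebra morphism.
\end{thm}

\begin{proof}
For $f,g$ supported on classes $\al,\be$, Lemma \ref{lemint} gives
$\int f*g=\ell^{-\chi(\be,\al)}\int f\cdot\int g$.
\end{proof}

The next result, and the idea of reducing it to a recursion for general
linear groups, come from \cite[\S6]{Joyc1}.

\begin{prop}
\label{proppole}
For any $f\in\uSF(\fF)$ we have
$(\ell-1)^k\int\Pi^\vi_kf\in\La^\circ$.
\end{prop}

\begin{proof}
Take $f$ as in Definition \ref{dfnPi}. By \eqref{eqM} and \eqref{eqPi},
the integral is the sum of $u(P')v(Q')$ over all $P',Q'$ with
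$\dim(P'\cap Q')=k$, where
\[
u(P')=\sum_{P\supseteq P'}m(P',P)\Up(Z^P),\qquad
v(Q')=\sum_{Q\supseteq Q'}\frac{m(Q',Q)\,|W_Q|}{|W|\,\Up(C_G(Q))}.
\]
As $\dim P'+\dim Q'\leq n+k$, it is enough to show that $u(P')$ lies in
$(\ell-1)^{n-\dim P'}\La^\circ$ and $v(Q')$ lies in
$(\ell-1)^{-\dim Q'}\La^\circ$.

By M\"obius inversion, $u(P')$ is $\Up$ of the set of points of $Z$ whose
$T$-stabilizer is exactly $P'$. Every $T$-variety has a stratification by
products of a $T$-orbit and a variety with trivial action
\cite[Prop.~4.10]{Thom}. Here the orbits are tori of dimension
$n-\dim P'$, which proves the first claim.

Put $\gamma_j=\Up(\GL(j,\K))$, $F(x)=\sum_{j\geq0}x^j/\gamma_j$ and
$\log F(x)=\sum_{j\geq1}L_jx^j$. The poset $\cQ$ is the lattice of
partitions of $\{1,\ldots,n\}$, and $Q'$ has $\dim Q'$ blocks. The sum
$v(Q')$ factors over these blocks, and the exponential formula gives
$v(Q')=\frac1{n!}\prod_J|J|!\,L_{|J|}$, where $J$ runs over the blocks.
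So we need $(\ell-1)L_j\in\La^\circ$. From
$\gamma_j=\ell^{j-1}(\ell^j-1)\gamma_{j-1}$ we get
$F(\ell x)-F(x)=xF(x/\ell)$. Hence $R(x)=F(\ell x)/F(x)$ satisfies
$R(x)=1+x/R(x/\ell)$, and by induction its coefficients lie in
$\Z[\ell^{\pm1}]$. The coefficients $(\ell^j-1)L_j$ of $\log R(x)$
therefore lie in $\La^\circ$, and $(\ell^j-1)/(\ell-1)$ is a unit there.
\end{proof}

\subsection{The projections $\Pi_\ka$}
\label{s42}

\begin{dfn}
Let a closed subgroup $H$ of a torus act on $X\in\A$. The {\it type} of
the action is the isomorphism class $\tau$ of the pair $(H,w)$, where $w$
sends each character $\la$ of $H$ to the class of the weight space
$X_\la$.

The type is constructible in families. Indeed, over a dense open subset
of the base, Assumption \ref{assA}(ii) writes the action as
$\sum_\la e_\la\otimes\la$ with $e_\la$ orthogonal idempotents, and their
images have locally constant classes. So the characteristic function
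$1_\tau$ is a weight function. Put $f_\tau=\hat\Pi^{1_\tau}f$. Only
finitely many $f_\tau$ are nonzero, and these are linearly independent by
\eqref{eqmult}. If $\nu$ depends only on the type, then
$\hat\Pi^\nu f=\sum_\tau\nu(\tau)f_\tau$.

Consider maps $\ka:I\to C(\A)$ from finite sets $I$, up to bijections of
$I$. Let $\tau_\ka$ be the type of the action of $(\K^\times)^I$ on
$\bigoplus_{i\in I}X_i$ by scaling the summands, where $[X_i]=\ka(i)$.
Then $\Pi_\ka f=f_{\tau_\ka}$ is Joyce's projection $\Pi_{[I,\ka]}f$.
\end{dfn}

\begin{prop}
\label{proptype}
If $f\in\SFa(\Ob)$, then $f_\tau=0$ unless $\tau=\tau_\ka$ for
some~$\ka$.
\end{prop}

\begin{proof}
Suppose $f_\tau\ne0$, where $\tau=(H,w)$ and $w$ has support
$\{\la_1,\ldots,\la_s\}$. By representability $H$ acts faithfully, so the
$\la_i$ generate its character group. We must show that they are a
$\Z$-basis.

For $S\subseteq\mu_N$, let $\nu_{N,S}(\tau)$ be the number of $t\in H[N]$
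with $\{\la_1(t),\ldots,\la_s(t)\}=S$. By Proposition \ref{propkey},
$\sum_{\tau'}\nu_{N,S}(\tau')f_{\tau'}$ is the pushforward of $D_{|S|}f$
to $\Ob$. By Lemma \ref{lemD} and linear independence,
$\nu_{N,S}(\tau)$ is a number $c_{|S|}$ depending only on $|S|$. Thus
\[
|H[N]|=\sum_{k=0}^sc_k\binom Nk\qquad\text{for all }N.
\]
This polynomial equals $N^{\dim H}$ for large primes $N$, and hence for
all $N$. Taking $N$ to be the number of components of $H$, which is
invertible in $\K$, shows that $H$ is a torus. For a large prime $N$,
each equation $\la_i(t)=\la_j(t)$ with $i\ne j$ holds on a fraction $1/N$
of $H[N]$. So some $t$ satisfies none of them, and $c_s\ne0$. Comparing
degrees gives $\dim H=s$.
\end{proof}

\subsection{The algebras $B(\A,\La,\chi)$ and $C(\A,\Om,\chi)$, and the
morphisms $\Psi$}
\label{s43}

\begin{dfn}
Let $B(\A,\La,\chi)$ be the free $\La$-module with basis $b_\ka$. Given
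$\ka:I\to C(\A)$ and $\la:J\to C(\A)$, regard each subset
$\Ga\subseteq I\times J$ as a graph with vertex set $I\amalg J$ and first
Betti number $b_1(\Ga)$. Let $\ka_\Ga:\pi_0(\Ga)\to C(\A)$ add up the
values of $\ka\amalg\la$ on each component. Define
\begin{equation}
b_\ka\star b_\la=\sum_{\Ga\subseteq I\times J}(\ell-1)^{b_1(\Ga)}
\prod_{(i,j)\in\Ga}\frac{\ell^{-\chi(\la(j),\ka(i))}-1}{\ell-1}
\cdot b_{\ka_\Ga}.
\label{eqstar}
\end{equation}
The coefficients lie in $\La^\circ$, so the $\La^\circ$-span
$B(\A,\La^\circ,\chi)$ of the $b_\ka$ is closed under $\star$. Put
$C(\A,\Om,\chi)=B(\A,\La^\circ,\chi)\otimes_{\La^\circ}\Om$, with basis
$c_\ka$. The basis elements with $|I|=1$ are written $b^\al$ and $c^\al$
for $\al\in C(\A)$. They span subspaces $B^\ind$ and $C^\ind$ closed under
commutators, and
\begin{equation}
[c^\al,c^\be]=\bigl(\chi(\al,\be)-\chi(\be,\al)\bigr)c^{\al+\be}.
\label{eqbr}
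\end{equation}
\end{dfn}

We realize the $b_\ka$ as products of power sums in $N$ sets of
variables. For $\phi:I\to\mu_N$ put
$a^\phi=\bigotimes_{\ze\in\mu_N}a^{\al_\ze}$, where
$\al_\ze=\sum_{\phi(i)=\ze}\ka(i)$. Define a $\La$-linear map
\[
\iota_N:B(\A,\La,\chi)\to A(\A,\La,\chi)^{\otimes N},\qquad
\iota_N(b_\ka)=(\ell-1)^{-|I|}\sum_{\phi:I\to\mu_N}a^\phi .
\]

\begin{lem}
\label{lemiota}
The maps $\iota_N$ are multiplicative, and the intersection of their
kernels is zero. In particular, $\star$ is associative.
\end{lem}

\begin{proof}
For $\phi:I\to\mu_N$ and $\phi':J\to\mu_N$ we have
\begin{equation}
a^\phi\star a^{\phi'}=\prod_{(i,j)\in I\times J}
\Bigl(1+\delta_{\phi(i),\phi'(j)}
\bigl(\ell^{-\chi(\la(j),\ka(i))}-1\bigr)\Bigr)\,a^{\phi\amalg\phi'}.
\label{eqmayer}
\end{equation}
Expand the product as a sum over $\Ga\subseteq I\times J$, as in the Mayer
expansion. The term $\Ga$ occurs when $\phi\amalg\phi'$ factors through
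$\pi_0(\Ga)$. Summing over $\phi,\phi'$ and using
$b_1(\Ga)=|\Ga|-|I|-|J|+|\pi_0(\Ga)|$ gives $\iota_N$ of \eqref{eqstar}.

In a nonzero combination of the $b_\ka$, choose a term with $|I|$
maximal, and take $N\geq|I|$ and $\phi$ injective. The monomial $a^\phi$
occurs in $\iota_N(b_\ka)$ with invertible coefficient, and in the image
of no other term.
\end{proof}

Equation \eqref{eqstar} is the form of the product in
\cite[Th.~6.9]{Joyc3}. To recover the original formula in
\cite[Def.~6.6]{Joyc3}, group the terms \eqref{eqmayer} by the partition
of $I\amalg J$ into fibres of $\phi\amalg\phi'$, and apply M\"obius
inversion on the lattice of partitions. The two products thus have the
same image under every $\iota_N$, and so agree.

\begin{dfn}
\label{dfnPsi}
For $f\in\SFa(\Ob)$ put
\[
\Psi(f)=\sum_\ka(\ell-1)^{|I|}\Bigl(\int\Pi_\ka f\Bigr)\,b_\ka .
\]
Since $\Pi_\ka=\Pi^\vi_{|I|}\Pi_\ka$, this lies in $B(\A,\La^\circ,\chi)$
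by Proposition \ref{proppole}, and $\Psi$ maps $\SFai(\Ob)$ to $B^\ind$.

Joyce \cite[Def.s 6.6, 6.10]{Joyc3} defines linear maps
\begin{gather*}
\Psi^\La:\oSFa(\Ob,\Up,\La)\to B(\A,\La,\chi),\quad
\Psi^{\La^\circ}:\oSFa(\Ob,\Up,\La^\circ)\to B(\A,\La^\circ,\chi),\\
\Psi^\Om:\oSFa(\Ob,\Theta,\Om)\to C(\A,\Om,\chi).
\end{gather*}
He pushes $\Pi_\ka f$ forward to a point, where it is a multiple of
$[\Spec\K/(\K^\times)^I]$, and takes this multiple as the coefficient of
$b_\ka$ or $c_\ka$. That stack has $\Up=(\ell-1)^{-|I|}$. So on the image
of $\SFa(\Ob)$, which spans each domain, his three maps are $\Psi$,
$\Psi$ and $\pi\circ\Psi$.
\end{dfn}

\begin{thm}
\label{thmB}
If \eqref{eqher} holds then $\Psi^\La$, $\Psi^{\La^\circ}$ and $\Psi^\Om$
are algebra morphisms. They restrict to Lie algebra morphisms from
$\oSFai(\Ob,*,*)$ to $B^\ind$ or~$C^\ind$.
\end{thm}

\begin{proof}
It is enough to show that $\Psi$ is an algebra morphism. Theorem
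\ref{thmPhi}, applied to $\A^N$, gives an algebra morphism
$\Phi_N:\SF(\Ob^N)\to A(\A,\La,\chi)^{\otimes N}$. We claim that
\begin{equation}
\iota_N\circ\Psi=\Phi_N\circ\De_N\qquad\text{on }\SFa(\Ob).
\label{eqmain}
\end{equation}
By Proposition \ref{propkey}, the coefficient of
$\bigotimes_\ze a^{\al_\ze}$ in $\Phi_N\De_Nf$ is
$\sum_\tau\nu(\tau)\int f_\tau$. Here $\nu(\tau)$ counts the $t\in H[N]$
whose $\ze$-eigenspace has class $\al_\ze$ for every $\ze$. By
Proposition \ref{proptype}, only the types $\tau_\ka$ contribute. For
these, $H[N]$ is the set of maps $\phi:I\to\mu_N$. Therefore
$\Phi_N\De_Nf=\sum_\ka(\int\Pi_\ka f)\sum_\phi a^\phi$, which is
\eqref{eqmain}.

The right hand side of \eqref{eqmain} is an algebra morphism by Theorem
\ref{thmcoprod}. Hence so is $\Psi$, by Lemma \ref{lemiota}.
\end{proof}

\subsection{Calabi--Yau 3-folds}
\label{s44}

In place of \eqref{eqher}, suppose there is a biadditive map
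$\bar\chi:K(\A)\times K(\A)\to\Z$ with
\begin{equation}
d(X,Y)-d(Y,X)=\bar\chi([X],[Y])\qquad\text{for all }X,Y\in\A.
\label{eqCY}
\end{equation}
For coherent sheaves on a Calabi--Yau 3-fold, Serre duality gives
\eqref{eqCY} with $\bar\chi$ the Euler form. The Lie algebra
$C^\ind(\A,\Om,\frac12\bar\chi)$ is defined by \eqref{eqbr} with
$\chi=\frac12\bar\chi$, so that
$[c^\al,c^\be]=\bar\chi(\al,\be)c^{\al+\be}$. As a linear map, $\Psi^\Om$
does not depend on~$\chi$.

\begin{thm}
\label{thmC}
If \eqref{eqCY} holds then
$\Psi^\Om:\oSFai(\Ob,\Theta,\Om)\to C^\ind(\A,\Om,\frac12\bar\chi)$ is a
Lie algebra morphism.
\end{thm}

\begin{proof}
By linearity it is enough to consider $f,g\in\SFai(\Ob)$ supported on
classes $\al,\be\in C(\A)$. Proposition \ref{proptype} gives
$\Psi(f)=(\ell-1)(\int f)\,b^\al$. The same holds for $g$, and for
$[f,g]$ by Theorem \ref{thmA}.

Let $h_j$ be as in Lemma \ref{lemint}, and put $y_j=(\ell-1)^2\int h_j$.
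As $\psi^N$ commutes with $\otimes$ and with restrictions, we have
$\psi^Nh_j=N^2h_j$. So $\Pi^\vi_2h_j=h_j$ by Corollary \ref{corrank}, and
$y_j\in\La^\circ$ by Proposition \ref{proppole}. On the support of $h_j$
we have $d(X,Y)=j+\bar\chi(\al,\be)$. Lemma \ref{lemint}, applied to
$f*g$ and $g*f$, now gives
\[
(\ell-1)\int[f,g]=\frac{1-\ell^{-\bar\chi(\al,\be)}}{\ell-1}
\sum_j\ell^{-j}y_j .
\]
The fraction is a Laurent polynomial in $\ell$, with value
$\bar\chi(\al,\be)$ at $\ell=1$. So $\pi$ maps the right hand side to
$\bar\chi(\al,\be)\,\pi(\sum_jy_j)$. Since $\sum_jh_j=f\otimes g$, we have
$\sum_jy_j=(\ell-1)\int f\cdot(\ell-1)\int g$. Hence
$\Psi^\Om([f,g])=[\Psi^\Om(f),\Psi^\Om(g)]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} D. Abramovich, T. Graber and A. Vistoli, {\it
Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130
(2008), 1337--1398. math/0603151.

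\bibitem{BeRo} K. Behrend and P. Ronagh, {\it The inertia operator on the
motivic Hall algebra}, Compos. Math. 155 (2019), 528--598.
arXiv:1612.00372.

\bibitem{Brid} T. Bridgeland, {\it An introduction to motivic Hall
algebras}, Adv. Math. 229 (2012), 102--138. arXiv:1002.4372.

\bibitem{BIK} C. Bu, A. Ib\'a\~nez N\'u\~nez and T. Kinjo, {\it Intrinsic
Donaldson--Thomas theory. II. Stability measures and invariants},
arXiv:2502.20515, 2025.

\bibitem{Joyc1} D. Joyce, {\it Motivic invariants of Artin stacks and
`stack functions'}, Q. J. Math. 58 (2007), 345--392. math/0509722.

\bibitem{Joyc2} D. Joyce, {\it Configurations in abelian categories. I.
Basic properties and moduli stacks}, Adv. Math. 203 (2006), 194--255.
math/0312190.

\bibitem{Joyc3} D. Joyce, {\it Configurations in abelian categories. II.
Ringel--Hall algebras}, Adv. Math. 210 (2007), 635--706. We follow the
numbering of math/0503029.

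\bibitem{JoSo} D. Joyce and Y. Song, {\it A theory of generalized
Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012),
no.~1020. arXiv:0810.5645.

\bibitem{Kres} A. Kresch, {\it Cycle groups for Artin stacks}, Invent.
Math. 138 (1999), 495--536.

\bibitem{Patr} F. Patras, {\it L'alg\`ebre des descentes d'une big\`ebre
gradu\'ee}, J. Algebra 170 (1994), 547--566.

\bibitem{Thom} R. W. Thomason, {\it Comparison of equivariant algebraic
and topological $K$-theory}, Duke Math. J. 53 (1986), 795--825.

\end{thebibliography}
\end{document}
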